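\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\mc}{\mathcal}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\ovl}{\overline}
\newcommand{\alg}{\mathsf{alg}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\s}{\sigma}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title[Non-ruled residue fields]{A polynomial bound for non-ruled residue fields in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
Let $F$ be the function field of a projective variety of dimension $n$ and degree $D$ over a field $K$. We show that a valuation on $K$ of any rank and of residue characteristic zero has at most $(2nD)^{3^n}$ extensions to $F$ whose residue field extension has transcendence degree $n$ and is not ruled. In arbitrary residue characteristic, with ruledness taken up to purely inseparable extensions, we obtain a bound depending only on $F/K$. Resolution of singularities is not used. As an application, the number of non-ruled exceptional divisors over a complex projective variety of given dimension is bounded by a polynomial in its degree.

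\medskip\noindent
\textit{Classification (MSC 2020):} 12F20, 12J20, 13A18, 14B05, 14D06
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 1$ and let $F/K$ be a \textit{function field in $n$ variables}, that is, a finitely generated field extension of transcendence degree $n$. Given a valuation $v$ on $F$, we write $Fv/Kv$ for the extension of residue fields. We call $v$ \textit{residually transcendental over $K$} if $Fv/Kv$ has transcendence degree $n$, in which case it is again a function field in $n$ variables.

We say that $F/K$ is \textit{ruled} if $F=L(\tau)$ for an intermediate field $L$ and an element $\tau$ transcendental over $L$. By Ohm's Ruled Residue Theorem \cite{Ohm}, which extends a result of Nagata \cite{Nag}, this property passes from $F/K$ to $Fv/Kv$ whenever $v$ is residually transcendental. For a general function field, the problem is to find and to count the residually transcendental extensions of a given valuation on $K$ for which $Fv/Kv$ is not ruled.

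This problem has mainly been studied for $n=1$. Becher and Grimm \cite{BG} proved the bound $\mathfrak{g}+1$, where $\mathfrak g$ is the genus, for a discrete valuation with perfect residue field and for $K$ relatively algebraically closed in $F$. They also asked whether the number is finite in general. For valuations of any rank there are results on conics \cite{BGu}, elliptic curves \cite{BGM}, curves of Fermat type \cite{Dut} and hyperelliptic curves \cite{GM}, under restrictions on the residue characteristic.

For arbitrary $n$ and a discrete valuation, a theorem of Abhyankar \cite{Abh} shows that the valuations in question come from components of the special fiber of any regular proper model, provided that there is one. In residue characteristic zero this gives finiteness. However, the known estimates for resolution of singularities \cite{BGMW} are far from polynomial. Over a complete discrete valuation ring of positive residue characteristic one can use alterations \cite{dJ} instead, but the same argument then only accounts for residue fields that are not uniruled, and so it already misses the nonsplit conics.

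\smallskip
In this article both $n$ and the rank of the valuation are arbitrary. Our main result, Theorem~\ref{T:poly}, concerns residue characteristic zero. Let $F$ be the function field of a projective variety of degree $D$ over $K$. We construct a single transcendence basis $z_1,\dots,z_n$ of $F/K$ with
$$[F:K(z_1,\dots,z_n)]\leq (2nD)^{3^n}$$
such that \textit{every} residually transcendental valuation of residue characteristic zero with non-ruled residue field extension restricts to a Gauss extension on $K(z_1,\dots,z_n)$. Hence a valuation on $K$ has at most $(2nD)^{3^n}$ extensions of this kind, even if they are counted with their ramification indices.

To cover all residue characteristics, we call $F/K$ \textit{almost ruled} if some finite purely inseparable extension of $F$ is ruled over $K$. This is the same as being ruled in characteristic zero, and also when $n=1$ and $K$ is perfect. Theorem~\ref{T:all} states, without any hypothesis on $F/K$ or on the valuation on $K$, that the number of residually transcendental extensions whose residue field extension is not almost ruled is bounded by a constant depending only on $F/K$.

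These results do not settle the problem completely. The exponent $3^n$ is not optimal for $n=1$, and in general we only show that it cannot be replaced by a number less than $n+1$ (Example~\ref{E:lower}). In positive residue characteristic our constant is not explicit, and we do not prove finiteness with `ruled' in place of `almost ruled'. Example~\ref{E:wild} shows that our method cannot do so.

\smallskip
The count in \cite{BG} was motivated by sums of squares. By \cite[Theorem~6.11]{BGVG}, for a function field in one variable over $\mathbb{R}(\!(t)\!)$, the group of nonzero sums of squares modulo sums of two squares is determined by the discrete valuations whose residue field has level $2$. Now a ruled nonreal function field in $n$ variables over a real closed field has level at most $2^{n-1}$, by Pfister's theorem \cite{Pf}. Therefore a valuation on $K$ with real closed residue field has at most $(2nD)^{3^n}$ residually transcendental extensions to $F$ whose residue field is nonreal of level greater than $2^{n-1}$. A second consequence concerns singularities: on any resolution of a complex projective variety of dimension $n+1$ and degree $D$, at most $(2nD^2)^{3^n}$ exceptional prime divisors are not ruled (Corollary~\ref{C:exc}).

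\smallskip
We use the following notation. Valuations are written additively, and equivalent valuations are identified. For a valuation $v$ we denote by $\mc{O}_v$ its valuation ring, by $\mfm_v$ the maximal ideal and by $\ovl{z}$ the residue of $z\in\mc{O}_v$. For a subfield $E$, we write $vE$ and $Ev$ for the value group and the residue field of $v|_E$. An element $z$ is \textit{$v$-transcendental over $E$} if $z\in\mc{O}_v$ and $\ovl{z}$ is transcendental over $Ev$. We let $\Omega(F/K)$ be the set of all valuations on $F$ that are residually transcendental over $K$, whatever their restriction to $K$, and we set
\begin{align*}
\Omega^{\ast}(F/K)&=\{v\in\Omega(F/K)\mid Fv/Kv\text{ is not ruled}\},\\
\Omega^{\ast\ast}(F/K)&=\{v\in\Omega(F/K)\mid Fv/Kv\text{ is not almost ruled}\}.
\end{align*}

Counting alone does not permit an induction on $n$, because a valuation on $K$ has infinitely many extensions to a subfield $E$ of transcendence degree $n-1$. We therefore prove a different statement for function fields in one variable $F/E$: there are finitely many test functions, independent of the valuation on $E$, such that for every $v\in\Omega^{\ast\ast}(F/E)$ one of them is $v$-transcendental. We can then exchange the members of a transcendence basis for test functions, one after the other. This is done in Section~5.

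In residue characteristic zero one test function suffices, namely $\delta\delta''/\delta'^2$ for a discriminant $\delta$ (Section~3). The repeated use of discriminants is in the spirit of Jung's method for surfaces, and the control of ramification by a derivation is in the spirit of Seidenberg's work \cite{Sei}. In Section~4 we treat the general case by Temkin's uniformization theorem for valued function fields in one variable and by the quasi-compactness of the Riemann--Zariski space. This combination is taken from \cite{Tem}; for a fixed valuation on $E$, a related finite family of coordinates appears in \cite{DL}. What we add is that the derivatives of the conjugates of these coordinates detect the nonsplit conics.

\section{Preliminaries}

For general valuation theory we refer to \cite{EP}, and for places and constant extensions of function fields in one variable to \cite{Sti}. The transcendence degree of a residue field extension never exceeds that of the field extension. We will further need the following consequence of the properties of Gauss extensions and of the fundamental inequality.

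\begin{prop}\label{P:gauss}
Let $z_1,\dots,z_n$ be a transcendence basis of a function field $F/K$ and let $v_0$ be a valuation on $K$. Let $V$ be the set of extensions $v$ of $v_0$ to $F$ for which $z_1,\dots,z_n$ lie in $\mc{O}_v$ and have algebraically independent residues over $Kv$. Then
$$\sum_{v\in V}[vF:vK]\cdot[Fv:Kv(\ovl{z}_1,\dots,\ovl{z}_n)]\,\leq\,[F:K(z_1,\dots,z_n)]\,.$$
\end{prop}
\begin{proof}
Each $v\in V$ restricts on $K(z_1,\dots,z_n)$ to the Gauss extension of $v_0$, which has value group $vK$ and residue field $Kv(\ovl{z}_1,\dots,\ovl{z}_n)$; see \cite[\S2.2]{EP}. Now apply the fundamental inequality \cite[\S3.3]{EP}.
\end{proof}

In particular, for $v\in\Omega(F/K)$ the extension $Fv/Kv$ is finitely generated and $[vF:vK]$ is finite. If $K$ is algebraically closed, then $vK$ is divisible, and it follows that $vF=vK$.

\begin{lem}\label{L:linear}
Let $E$ be an algebraically closed field, $u$ transcendental over $E$ and $v\in\Omega(E(u)/E)$. There exist $a\in E$ and $c\in E^\times$ such that $\xi=(u-a)/c$ is $v$-transcendental over $E$. Hence $v$ is the Gauss extension of $v|_E$ with respect to $\xi$, and $E(u)v=Ev(\ovl{\xi})$.
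\end{lem}
\begin{proof}
As $vE(u)=vE$, for each $a\in E$ there is $c_a\in E^\times$ such that $\xi_a=(u-a)/c_a$ has value zero. Every element of value zero is a product of integer powers of the $\xi_a$ and of a constant of value zero. Since some element of $E(u)$ is $v$-transcendental over $E$, so is some $\xi_a$.
\end{proof}

We recall a standard fact about integral closures. Let $R$ be a normal domain with field of fractions $L$. Let $M=L(y)$ where $y$ is a root of a monic polynomial $P\in R[Y]$ with $P'(y)\neq 0$. Then the integral closure $\widetilde{R}$ of $R$ in $M$ satisfies
\begin{equation}\tag{$\ast$}\label{E:euler}
P'(y)\,\widetilde{R}\subseteq R[y]\,.
\end{equation}

Let $M/L$ be a finite field extension and $v$ a valuation on $M$. We say that $y\in M$ is an \textit{unramified generator of $M/L$ at $v$} if $M=L(y)$ and the minimal polynomial $P$ of $y$ over $L$ satisfies $P\in\mc{O}_v[Y]$ and $v(P'(y))=0$. Such an element exists if $M/L$ is \textit{unramified at $v$}, meaning that $\mc{O}_v$ is a localization of an \'etale algebra over $\mc{O}_v\cap L$, or equivalently, that $(M,v)$ embeds over $L$ into the strict henselization of $(L,v|_L)$; see \cite[\S2.1]{Tem}. Indeed, \'etale algebras are locally standard \'etale. So $M=L(y)$ for a root $y$ of a monic $Q\in(\mc{O}_v\cap L)[Y]$ with $v(Q'(y))=0$, and $P$ divides $Q$ in $(\mc{O}_v\cap L)[Y]$.

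\begin{lem}\label{L:deriv}
Let $M/E$ be a function field in one variable with $E$ algebraically closed, and let $v\in\Omega(M/E)$. Let $\xi\in M$ be $v$-transcendental over $E$ and let $y$ be an unramified generator of $M/E(\xi)$ at $v$. Then $Mv=Ev(\ovl{\xi},\ovl{y})$. Moreover, the $E$-derivation $\partial=d/d\xi$ of $M$ preserves $\mc{O}_v$ and $\mfm_v$, and it induces the derivation $d/d\ovl{\xi}$ on $Mv$.
\end{lem}
\begin{proof}
Set $R=\mc{O}_v\cap E(\xi)$ and let $P$ be the minimal polynomial of $y$. The ring $\mc{O}_v$ is a localization of the integral closure of $R$ in $M$. By \eqref{E:euler} it is therefore a localization of $R[y]$, which gives the first claim. Note that $\ovl{y}$ is separable over $Ev(\ovl{\xi})$.

As $R$ is a localization of $(\mc{O}_v\cap E)[\xi]$, it is preserved by $\partial$. Let $P^\partial$ be obtained by applying $\partial$ to the coefficients of $P$. Then $\partial y=-P^\partial(y)/P'(y)\in\mc{O}_v$. Hence $\partial$ preserves $\mc{O}_v$. Since $vM=vE$, we have $\mfm_v=(\mfm_v\cap E)\mc{O}_v$, so $\partial$ also preserves $\mfm_v$. The induced derivation is $Ev$-linear and maps $\ovl{\xi}$ to $1$.
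\end{proof}

For the rest of this section and in the next two, $F/E$ denotes a function field in one variable. We let $E_\alg$ be the algebraic closure of $E$ in an algebraic closure of $F$, and we set
$$M=FE_\alg\,.$$
Then $M/F$ is a normal algebraic extension and $M/E_\alg$ is a function field in one variable. For a valuation $v$ on $M$ we set $Z_v=\{\s\in\Aut(M/F)\mid\s(\mc{O}_v)=\mc{O}_v\}$. Every $\s\in Z_v$ satisfies $v\circ\s=v$ and induces an automorphism $\ovl{\s}$ of $Mv/Fv$. By \cite[Chap.~V, \S2.3, Proposition~6]{Bou}, the extension $Mv/Fv$ is normal and all its automorphisms arise in this way.

\begin{prop}\label{P:descent}
Let $v\in\Omega(M/E_\alg)$. Set $k=Ev$ and $k_\alg=E_\alg v$. Assume that $Mv=k_\alg(\tau)$ and that $\ovl{\s}(\tau)\in k_\alg[\tau]$ for all $\s\in Z_v$. Then $Fv/k$ is almost ruled.
\end{prop}
\begin{proof}
Every automorphism of $Mv/Fv$ stabilizes $k_\alg$ and maps $\tau$ to a polynomial that generates $Mv$ over $k_\alg$. This polynomial has degree one, so the automorphism fixes the pole of $\tau$.

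Let $k'$ be the perfect closure of $k$ in $k_\alg$. Set $\kappa=Fv\cdot k'$ and $\ell=\kappa\cap k_\alg$. Then $\kappa/\ell$ is a function field in one variable whose full constant field $\ell$ is perfect. Its constant extension $\kappa k_\alg\subseteq k_\alg(\tau)$ is rational by L\"uroth's theorem. Hence $\kappa/\ell$ has genus zero.

Let $\mathfrak{p}$ be the place of $\kappa/\ell$ below the pole of $\tau$. It has $\deg(\mathfrak{p})$ extensions to $\kappa k_\alg$, and these are permuted transitively by the Galois group of $\kappa k_\alg/\kappa$. Each element of this group extends to an automorphism of $Mv/Fv$ and therefore fixes the place below the pole of $\tau$. Thus $\deg(\mathfrak{p})=1$, whereby $\kappa=\ell(\theta)$ for some $\theta$.

As $Fv/k$ is finitely generated, we have $Fv\subseteq\ell_1(\theta)$ for a finite extension $\ell_1/k$ inside $\ell$. Choose a finite extension $k_1/k$ inside $k'$ such that $\ell_1(\theta)\subseteq Fv\cdot k_1$. Then $Fv\cdot k_1=(\ell_1k_1)(\theta)$ is ruled over $k$, and it is finite and purely inseparable over $Fv$.
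\end{proof}

\section{A test function in residue characteristic zero}

In this section $E$ has characteristic zero. We write $F=E(x,y)$ with $x$ transcendental over $E$, and we let $\Phi\in E[X,Y]$ be irreducible with $\Phi(x,y)=0$. Let $\delta\in E[X]$ be the resultant with respect to $Y$ of $\Phi$ and its partial derivative $\Phi_Y$. Then $\delta$ is nonzero, it lies in the ideal $(\Phi,\Phi_Y)$, and it is divisible by the leading coefficient of $\Phi$ with respect to $Y$.

Consider $v\in\Omega(M/E_\alg)$ such that $k_\alg=E_\alg v$ has characteristic zero, and set $\mc{O}=\mc{O}_v\cap E_\alg$. By Lemma~\ref{L:linear} we can choose $a\in E_\alg$ and $c\in E_\alg^\times$ such that $\xi=(x-a)/c$ is $v$-transcendental over $E_\alg$. We write
$$\delta(x)=\lambda\,\delta_0(\xi)$$
with $\lambda\in E_\alg^\times$ and a polynomial $\delta_0$ over $\mc{O}$ whose reduction $\ovl{\delta}_0$ is nonzero.

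\begin{lem}\label{L:purity}
Let $\gamma\in k_\alg$ be such that $\ovl{\delta}_0(\gamma)\neq 0$. Then the place $\ovl{\xi}=\gamma$ of $k_\alg(\ovl{\xi})$ is unramified in $Mv$.
\end{lem}
\begin{proof}
Set $\partial=d/d\xi$ and $R=E_\alg[\xi,\delta_0(\xi)^{-1}]$. Then $y$ is integral over $R$ and $\Phi_Y(x,y)$ is invertible in $R[y]$. Hence $\partial$ preserves $R[y]$, and by \eqref{E:euler} this ring is the integral closure of $R$ in $M$.

Let $w$ be the restriction of $v$ to $E_\alg(\xi)$ and let $C$ be the integral closure of $\mc{O}_w$ in $M$. This is the intersection of the valuation rings of all extensions of $w$ to $M$. Since $w$ has residue characteristic zero and a divisible value group, its strict henselization is algebraically closed \cite[Chap.~5]{EP}. So $M/E_\alg(\xi)$ is unramified at every extension of $w$. By Lemma~\ref{L:deriv}, $\partial$ preserves $C$ and induces $d/d\ovl{\xi}$ on $Mv$.

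Let $B=R[y]\cap C$ and let $\ovl{B}$ be its image in $Mv$. Then $\ovl{B}$ is preserved by $d/d\ovl{\xi}$. The minimal polynomial over $E_\alg(\xi)$ of an element of $B$ has its coefficients in $R\cap\mc{O}_w=\mc{O}[\xi,\delta_0(\xi)^{-1}]$. Hence $\ovl{B}$ is integral over $k_\alg[\ovl{\xi},\ovl{\delta}_0(\ovl{\xi})^{-1}]$.

We claim that $Mv$ is the field of fractions of $\ovl{B}$. For $z\in C$ there is a nonzero $h\in E_\alg[\xi]$ with $hz\in R[y]$. After multiplying $h$ by a constant we have $w(h)=0$. Then $h,hz\in B$ and $\ovl{z}=\ovl{hz}/\ovl{h}$. As $\mc{O}_v$ is a localization of $C$, the claim follows.

Now consider a place of $Mv$ above $\ovl{\xi}=\gamma$, with ramification index $e$. The completion at this place is $k_\alg(\!(s)\!)$ with $s^e=\ovl{\xi}-\gamma$, and $d/d\ovl{\xi}$ acts termwise by $s^j\mapsto\frac{j}{e}s^{j-e}$. By integrality we have $\ovl{B}\subseteq k_\alg[\![s]\!]$. Suppose that $s^j$ occurs in some $b\in\ovl{B}$, where $e$ does not divide $j$. Then $s^{j-me}$ occurs in the $m$-th derivative of $b$ for every $m\geq 0$. This is impossible, since these derivatives lie in $\ovl{B}$. Hence $\ovl{B}\subseteq k_\alg[\![s^e]\!]$. It follows that $Mv\subseteq k_\alg(\!(s^e)\!)$, so $e=1$.
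\end{proof}

\begin{thm}\label{T:test0}
Let $v\in\Omega^\ast(F/E)$ have residue characteristic zero. Then $\delta'\neq 0$, and the element
$$g=\frac{\delta(x)\,\delta''(x)}{\delta'(x)^2}$$
is $v$-transcendental over $E$.
\end{thm}
\begin{proof}
We extend $v$ to $M$ and use the notation introduced above.

Suppose that $\ovl{\delta}_0$ has at most one root in $k_\alg$, not counting multiplicities. By Lemma~\ref{L:purity}, there is $\gamma\in k_\alg$ such that $Mv/k_\alg(\ovl{\xi})$ is unramified outside the zero and the pole of $\ovl{\xi}-\gamma$. By the Riemann--Hurwitz formula, $Mv$ has genus zero and exactly one place above each of these two. Hence $Mv=k_\alg(\tau)$ with $\tau^e=\ovl{\xi}-\gamma$ for some $e\geq 1$.

Let $\s\in Z_v$. Then $\s(\xi)=(x-\s(a))/\s(c)$ lies in $E_\alg[\xi]\cap\mc{O}_v=\mc{O}[\xi]$. So $\ovl{\s}(\tau)^e\in k_\alg[\ovl{\xi}]\subseteq k_\alg[\tau]$, and therefore $\ovl{\s}(\tau)\in k_\alg[\tau]$. By Proposition~\ref{P:descent}, $Fv/Ev$ is almost ruled. As it has characteristic zero, it is ruled, contrary to the hypothesis.

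Thus $\ovl{\delta}_0$ has two distinct roots. In particular $\ovl{\delta}_0'\neq 0$ and $\delta'\neq 0$. The factors $\lambda$ and $c$ cancel in $g$, so that $g=(\delta_0\delta_0''/\delta_0'^2)(\xi)$. Hence $g\in\mc{O}_v$ and
$$\ovl{g}=1-\big(\ovl{\delta}_0/\ovl{\delta}_0'\big)'(\ovl{\xi})\,.$$
The nonzero rational function $\ovl{\delta}_0/\ovl{\delta}_0'$ vanishes at every root of $\ovl{\delta}_0$. So it is not a polynomial of degree at most one, and its derivative is not constant. This shows that $\ovl{g}\notin k_\alg$.
\end{proof}

\section{Test functions in arbitrary residue characteristic}

We now drop all assumptions on the characteristic. The role of the discriminant is taken over by the following special case of a theorem of Temkin \cite[Theorem~2.1.8]{Tem}. It is closely related to Kuhlmann's theorem on henselian rationality \cite{Kuh}.

\begin{thm}[Temkin]\label{T:temkin}
Let $M$ be a function field in one variable over an algebraically closed field $E_\alg$ and let $v$ be any valuation on $M$. There exists $u\in M\smallsetminus E_\alg$ such that $M/E_\alg(u)$ is unramified at $v$.
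\end{thm}

\begin{cor}\label{C:charts}
There are finitely many pairs $(u_1,y_1),\dots,(u_r,y_r)$ of elements of $M$, with $M/E_\alg(u_i)$ finite and separable, such that for every valuation $v$ on $M$ there is an index $i$ for which $y_i$ is an unramified generator of $M/E_\alg(u_i)$ at $v$.
\end{cor}
\begin{proof}
The set of all valuations on $M$ is quasi-compact for the topology generated by the sets $\{v\mid z\in\mc{O}_v\}$ with $z\in M$; see \cite[Chap.~VI, \S17]{ZS}. Consider a pair $(u,y)$ such that $M=E_\alg(u,y)$ and $y$ is separable algebraic over $E_\alg(u)$, with minimal polynomial $P$. Then $y$ is an unramified generator at $v$ if and only if $\mc{O}_v$ contains $P'(y)^{-1}$ and the coefficients of $P$. This condition defines an open set, and by Theorem~\ref{T:temkin} these open sets cover the space.
\end{proof}

\begin{thm}\label{T:testp}
There is a finite set $S\subseteq F$ such that for every $v\in\Omega^{\ast\ast}(F/E)$ some element of $S$ is $v$-transcendental over $E$.
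\end{thm}
\begin{proof}
With the pairs given by Corollary~\ref{C:charts}, we set
$$S'=\{y_1,\dots,y_r\}\cup\Big\{\frac{d\s(u_i)}{du_i}\;\Big|\;1\leq i\leq r,\ \s\in\Aut(M/F)\Big\}.$$
This is a finite subset of $M$, because each $u_i$ has finitely many conjugates over $F$. Let $S\subseteq F$ consist of the quotients of any two nonzero coefficients of the minimal polynomial over $F$ of an element of $S'$.

Consider $v\in\Omega(F/E)$ such that no element of $S$ is $v$-transcendental over $E$. We have to show that $Fv/Ev$ is almost ruled. We extend $v$ to $M$ and set $k_\alg=E_\alg v$.

Let $s\in S'\cap\mc{O}_v$. Dividing the minimal polynomial of $s$ by a coefficient of least value and reducing, we obtain a nonzero polynomial that vanishes at $\ovl{s}$. Its nonzero coefficients are residues of elements of $S$, so they lie in $k_\alg$. Hence
\begin{equation}\tag{$\ast\ast$}\label{E:const}
\ovl{s}\in k_\alg\quad\text{for all }s\in S'\cap\mc{O}_v\,.
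\end{equation}

Choose $(u,y)=(u_i,y_i)$ such that $y$ is an unramified generator of $M/E_\alg(u)$ at $v$. By Lemma~\ref{L:linear}, there are $a\in E_\alg$ and $c\in E_\alg^\times$ such that $\xi=(u-a)/c$ is $v$-transcendental over $E_\alg$. Lemma~\ref{L:deriv} and \eqref{E:const} yield that $Mv=k_\alg(\ovl{\xi},\ovl{y})=k_\alg(\ovl{\xi})$.

Let $\s\in Z_v$. Since $\ovl{\s}(\ovl{\xi})$ generates $Mv$ over $k_\alg$, we have
$$\ovl{\s}(\ovl{\xi})=\frac{\alpha\ovl{\xi}+\beta}{\gamma\ovl{\xi}+\epsilon}$$
for certain $\alpha,\beta,\gamma,\epsilon\in k_\alg$ with $\alpha\epsilon-\beta\gamma\neq 0$. By Lemma~\ref{L:deriv}, the element
$$\frac{d\s(\xi)}{d\xi}=\frac{c}{\s(c)}\cdot\frac{d\s(u)}{du}$$
lies in $\mc{O}_v$ and has residue $(\alpha\epsilon-\beta\gamma)/(\gamma\ovl{\xi}+\epsilon)^2$. The factor $c/\s(c)$ lies in $E_\alg$ and has value zero. So the second factor lies in $S'\cap\mc{O}_v$, and by \eqref{E:const} the residue of the product belongs to $k_\alg$. Therefore $\gamma=0$. Now Proposition~\ref{P:descent} applies with $\tau=\ovl{\xi}$.
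\end{proof}

Theorem~\ref{T:testp} becomes false if $\Omega^{\ast\ast}(F/E)$ is replaced by $\Omega^{\ast}(F/E)$.

\begin{ex}\label{E:wild}
Let $a,t,x,y$ be indeterminates over $\mathbb{F}_2$. Set $k=\mathbb{F}_2(a)$, $F=k(t,x,y)$, $b=y^2+ax^2$ and $E=k(t,b)$. Fix $c\in\mathbb{F}_2[\![t]\!]$ transcendental over $\mathbb{F}_2(t)$, and hence over $k(t)$. For $m\geq 1$ we embed $F$ into $k(X,Y)(\!(t)\!)$ by
$$x\mapsto c+t^mX,\qquad y\mapsto t^mY,$$
and we let $v_m$ be the restriction to $F$ of the $t$-adic valuation.

Let $c_m\in\mathbb{F}_2[t]$ be congruent to $c$ modulo $t^{m+1}$. The elements $(x-c_m)/t^m$, $y/t^m$ and $(b-ac_m^2)/t^{2m}$ have residues $X$, $Y$ and $B=Y^2+aX^2$, respectively. Hence $Fv_m=k(X,Y)$ and $Ev_m=k(B)$. So $Fv_m$ is the function field of the conic $Y^2+aX^2+BZ^2=0$ over $\mathbb{F}_2(a,B)$. This conic is regular, as its equation defines a smooth hypersurface in $\mathbb{A}^2\times\mathbb{P}^2$ over $\mathbb{F}_2$. Thus $Ev_m$ is relatively algebraically closed in $Fv_m$. Since the conic has no rational point, we obtain that $v_m\in\Omega^\ast(F/E)$.

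Any $s\in F^\times$ can be written as $y^jP(x,y)/Q(x,y)$ with $j\in\mathbb{Z}$ and polynomials $P,Q$ over $k[t]$ not divisible by $y$. Then $P(c,0)$ and $Q(c,0)$ are nonzero elements of $k[\![t]\!]$, and for large $m$ they have the same leading terms as the images of $P(x,y)$ and $Q(x,y)$. So for large $m$, either $v_m(s)\neq 0$, or $j=0$ and the residue of $s$ lies in $k$. Hence $s$ is $v_m$-transcendental over $E$ for only finitely many $m$.
\end{ex}

\section{The bound}

Let $F/K$ be a function field in $n$ variables. Consider an ordered transcendence basis $z=(z_1,\dots,z_n)$ of $F/K$, a valuation $v\in\Omega(F/K)$ and $0\leq j\leq n$. We say that $z$ is \textit{$j$-adapted to $v$} if $z_1,\dots,z_j$ lie in $\mc{O}_v$ and have algebraically independent residues over $Kv$. For $j=0$ this is no condition. For $j=n$ it means that $v$ restricts on $K(z)$ to the Gauss extension of $v|_K$, and we then simply say that $z$ is \textit{adapted to $v$}.

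\begin{lem}\label{L:exchange}
Let $z$ be a transcendence basis of $F/K$, let $1\leq j\leq n$ and set $E=K(z_i\mid i\neq j)$. Then
$$\Omega^\ast(F/K)\subseteq\Omega^\ast(F/E)\quad\text{and}\quad\Omega^{\ast\ast}(F/K)\subseteq\Omega^{\ast\ast}(F/E)\,.$$
If $z$ is $(j-1)$-adapted to $v\in\Omega(F/K)$ and $s\in F$ is $v$-transcendental over $E$, then replacing $z_j$ by $s$ yields a transcendence basis that is $j$-adapted to $v$.
\end{lem}
\begin{proof}
Let $v\in\Omega(F/K)$. The transcendence degree of $Ev/Kv$ is at most $n-1$, so $v\in\Omega(F/E)$. A field that is ruled over $Ev$ is also ruled over $Kv$. This gives the two inclusions.

An element $s$ that is $v$-transcendental over $E$ is transcendental over $E$, so the exchange produces a transcendence basis. Moreover $\ovl{z}_1,\dots,\ovl{z}_{j-1}$ lie in $Ev$, while $\ovl{s}$ is transcendental over $Ev$.
\end{proof}

\begin{thm}\label{T:all}
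There is a finite set $\mc{T}$ of transcendence bases of $F/K$ such that for every $v\in\Omega^{\ast\ast}(F/K)$ some $z\in\mc{T}$ is adapted to $v$. In particular, there is an integer $N$, depending only on $F/K$, such that every valuation on $K$ has at most $N$ extensions in $\Omega^{\ast\ast}(F/K)$.
\end{thm}
\begin{proof}
We construct finite sets $\mc{T}_0,\dots,\mc{T}_n$ of transcendence bases such that, for every $v\in\Omega^{\ast\ast}(F/K)$, some member of $\mc{T}_j$ is $j$-adapted to $v$. Let $\mc{T}_0$ consist of one arbitrary transcendence basis.

Suppose that $\mc{T}_{j-1}$ is given. For $z\in\mc{T}_{j-1}$ set $E_z=K(z_i\mid i\neq j)$, and let $S_z$ be a finite set as in Theorem~\ref{T:testp} for $F/E_z$. Let $\mc{T}_j$ consist of the bases obtained from some $z\in\mc{T}_{j-1}$ by replacing $z_j$ with an element of $S_z$ that is transcendental over $E_z$. By Lemma~\ref{L:exchange}, $\mc{T}_j$ has the required property.

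We take $\mc{T}=\mc{T}_n$. By Proposition~\ref{P:gauss}, the last statement holds with $N=\sum_{z\in\mc{T}}[F:K(z)]$.
\end{proof}

For an explicit bound we have to keep track of degrees. Assume that $K$ has characteristic zero and that $F$ is the function field of an integral closed subvariety $X$ of degree $D$ in a projective space over $K$. For an integer $e\geq 1$, we say that an element of $F$ has \textit{height at most $e$} if it can be written as $G/H$ with forms $G$ and $H$ of the same degree $\leq e$, where $H$ does not vanish identically on $X$.

\begin{lem}\label{L:bezout}
Let $z$ be a transcendence basis of $F/K$ such that $z_i$ has height at most $e_i$ for $1\leq i\leq n$. Then $[F:K(z)]\leq De_1\cdots e_n$.
\end{lem}
\begin{proof}
Write $z_i=G_i/H_i$ accordingly, and let $L$ be an algebraic closure of the rational function field $K(T_1,\dots,T_n)$. Let $W\subseteq X_L$ be defined by the equations $G_i=T_iH_i$ for $1\leq i\leq n$. An $L$-point of $W$ at which no $H_i$ vanishes lies over the generic point of $X$, since the values of $z_1,\dots,z_n$ at this point are algebraically independent over $K$. These points therefore correspond to the $K$-embeddings $F\to L$ with $z_i\mapsto T_i$, of which there are $[F:K(z)]$. They form a finite open subset of $W$, so each of them is an irreducible component of $W$. By B\'ezout's inequality \cite[Example~8.3.1]{Ful}, $W$ has at most $De_1\cdots e_n$ irreducible components.
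\end{proof}

\begin{thm}\label{T:poly}
Let $K$ be a field of characteristic zero and let $F$ be the function field of an integral projective variety of dimension $n\geq 1$ and degree $D$ over $K$. There is a transcendence basis $z$ of $F/K$ with $[F:K(z)]\leq(2nD)^{3^n}$ that is adapted to every $v\in\Omega^\ast(F/K)$ of residue characteristic zero.

Consequently, if $v_0$ is any valuation on $K$ of residue characteristic zero and $V$ is the set of its extensions in $\Omega^\ast(F/K)$, then
$$|V|\,\leq\,\sum_{v\in V}[vF:vK]\cdot[Fv:Kv(\ovl{z}_1,\dots,\ovl{z}_n)]\,\leq\,(2nD)^{3^n}\,.$$
\end{thm}
\begin{proof}
By Proposition~\ref{P:gauss} it suffices to prove the first statement. Let $\Omega_0$ be the set of valuations in $\Omega^\ast(F/K)$ of residue characteristic zero. The affine coordinates on a standard chart meeting $X$ generate $F/K$. So there is a transcendence basis whose members have height at most $1$. If $\Omega_0=\emptyset$, then this basis will do, by Lemma~\ref{L:bezout}. Assume now that $\Omega_0\neq\emptyset$.

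We define integers by $d_0=D$, $e_j=4nd_{j-1}^2$ and $d_j=d_{j-1}e_j$ for $1\leq j\leq n$. We show by induction on $j$ that there is a transcendence basis that is $j$-adapted to all $v\in\Omega_0$ and whose members have heights at most $e_1,\dots,e_j,1,\dots,1$, respectively. The case $j=0$ has just been settled.

Let $z$ be such a basis for $j-1$. Set $h_i=e_i$ for $i<j$ and $h_i=1$ for $i\geq j$. Set $d=d_{j-1}=Dh_1\cdots h_n$. By the primitive element theorem, $F=K(z,y)$ for a $K$-linear combination $y$ of the affine coordinates, and $y$ has height at most $1$. Let $\Phi\in K[Z_1,\dots,Z_n,Y]$ be irreducible with $\Phi(z,y)=0$. By Lemma~\ref{L:bezout},
$$\deg_Y\Phi=[F:K(z)]\leq d\,.$$
If $Z_i$ occurs in $\Phi$, then replacing $z_i$ by $y$ gives a transcendence basis over which $F$ has degree $\deg_{Z_i}\Phi$. So Lemma~\ref{L:bezout} also yields that
$$h_i\deg_{Z_i}\Phi\leq d\quad\text{for }1\leq i\leq n\,.$$
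Let $\delta\in K[Z_1,\dots,Z_n]$ be the resultant of $\Phi$ and $\Phi_Y$ with respect to $Y$. It is the determinant of a matrix of size less than $2d$ whose entries are constant multiples of coefficients of $\Phi$ as a polynomial in $Y$. Hence $h_i\deg_{Z_i}\delta\leq 2d^2$ for all $i$.

Set $E=K(z_i\mid i\neq j)$. By Gauss' lemma, $\Phi$ remains irreducible as a polynomial in $Z_j$ and $Y$ over $E$. By Lemma~\ref{L:exchange} we have $\emptyset\neq\Omega_0\subseteq\Omega^\ast(F/E)$. We apply Theorem~\ref{T:test0} with $x=z_j$, taking derivatives with respect to $Z_j$. It shows that $\delta'\neq 0$ and that
$$g=\frac{\delta(z)\,\delta''(z)}{\delta'(z)^2}$$
is $v$-transcendental over $E$ for every $v\in\Omega_0$. By Lemma~\ref{L:exchange}, replacing $z_j$ by $g$ gives a transcendence basis that is $j$-adapted to all $v\in\Omega_0$.

To bound the height of $g$, write $z_i=G_i/H_i$ with forms of the same degree $\leq h_i$. The polynomials $\delta\delta''$ and $\delta'^2$ have degree at most $2\deg_{Z_i}\delta$ in $Z_i$. Multiplying the numerator and the denominator of $g$ by $\prod_iH_i^{2\deg_{Z_i}\delta}$, we see that $g$ has height at most
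$$\sum_{i=1}^n2h_i\deg_{Z_i}\delta\,\leq\,4nd^2\,=\,e_j\,.$$
This completes the induction.

Let $z$ be the basis obtained for $j=n$. By Lemma~\ref{L:bezout}, $[F:K(z)]\leq d_n$. Since $d_j=4nd_{j-1}^3$, we have $2nd_j\leq(2nd_{j-1})^3$ for $1\leq j\leq n$, and we conclude that $d_n\leq(2nD)^{3^n}$.
\end{proof}

\begin{ex}\label{E:lower}
Let $K=\mathbb{C}(\!(t)\!)$ and let $P\in\mathbb{C}[T]$ be separable of degree $m\geq 1$. The equation
$$P(x_0)^{n+2}+\dots+P(x_n)^{n+2}=t^{n+2}$$
defines a hypersurface of dimension $n$ and degree $D=(n+2)m$. Its projective closure is smooth, and hence integral. Let $F$ be its function field.

Choose roots $a_0,\dots,a_n$ of $P$, substitute $x_i=a_i+tw_i$ and divide by $t^{n+2}$. Modulo $t$, the resulting equation becomes $\sum_i(P'(a_i)w_i)^{n+2}=1$. This defines an integral variety, which is not ruled because its projective closure is smooth with trivial canonical bundle. The local ring of the model over $\mathbb{C}[\![t]\!]$ at the generic point of this variety is a discrete valuation ring of $F$, in which $x_i$ has residue $a_i$. So the $t$-adic valuation has at least $m^{n+1}=(\frac{D}{n+2})^{n+1}$ extensions in $\Omega^\ast(F/K)$.
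\end{ex}

Let $Y$ be an integral projective variety over $\mathbb{C}$. By an \textit{exceptional divisor over $Y$} we mean a valuation on $\mathbb{C}(Y)$, trivial on $\mathbb{C}$, whose residue field has transcendence degree $\dim Y-1$ and whose centre on $Y$ has codimension at least two. We call it \textit{ruled} if its residue field is ruled over $\mathbb{C}$.

\begin{cor}\label{C:exc}
Let $Y$ be an integral complex projective variety of dimension $n+1\geq 2$ and degree $D$. At most $(2nD^2)^{3^n}$ exceptional divisors over $Y$ are not ruled.
\end{cor}
\begin{proof}
A general linear projection maps $Y$ finitely and birationally onto a hypersurface of degree $D$, and it preserves the dimensions of centres. So we may assume that $Y\subseteq\mathbb{P}^{n+2}$ is defined by an irreducible form $f$ of degree $D$.

Let $V$ be a nonempty finite set of non-ruled exceptional divisors over $Y$. By \cite[Proposition~3]{Abh}, an exceptional divisor centred at a regular point is ruled. Hence all $v\in V$ are centred in the singular locus of $Y$. Let $f_1$ be a nonzero partial derivative of $f$, and let $l$ be a linear form that does not vanish identically on any of the centres. Then $t=f_1/l^{D-1}$ is a nonzero element of $F=\mathbb{C}(Y)$ with $v(t)>0$ for all $v\in V$.

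It follows that $t\notin\mathbb{C}$, that every $v\in V$ extends the $t$-adic valuation on $K=\mathbb{C}(t)$, and that $V\subseteq\Omega^\ast(F/K)$. Moreover, $F/K$ is the function field of an irreducible component of the scheme given in $\mathbb{P}^{n+2}_K$ by $f=f_1-tl^{D-1}=0$. This component has dimension $n$ and degree at most $D^2$. Now Theorem~\ref{T:poly} yields that $|V|\leq(2nD^2)^{3^n}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abh} S.~Abhyankar. On the valuations centered in a local domain. \textit{Amer. J. Math.} 78 (1956), 321--348.

\bibitem{BG} K.~J.~Becher, D.~Grimm. Nonsplit conics in the reduction of an arithmetic curve. arXiv:2005.11855.

\bibitem{BGVG} K.~J.~Becher, D.~Grimm, J.~Van Geel. Sums of squares in algebraic function fields over a complete discretely valued field. \textit{Pacific J. Math.} 267 (2014), 257--276.

\bibitem{BGu} K.~J.~Becher, P.~Gupta. A ruled residue theorem for function fields of conics. arXiv:1910.00479.

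\bibitem{BGM} K.~J.~Becher, P.~Gupta, S.~C.~Mishra. A ruled residue theorem for function fields of elliptic curves. arXiv:2303.02100.

\bibitem{BGMW} E.~Bierstone, D.~Grigoriev, P.~Milman, J.~W{\l}odarczyk. Effective Hironaka resolution and its complexity. \textit{Asian J. Math.} 15 (2011), 193--228.

\bibitem{Bou} N.~Bourbaki. \textit{Commutative Algebra, Chapters 1--7}. Springer, 1989.

\bibitem{DL} A.~Ducros, F.~Loeser. Nash structure of curves over a valued field and tame henselian rationality. arXiv:2608.00659.

\bibitem{Dut} A.~Dutta. A ruled residue theorem for algebraic function fields of curves of prime degree. arXiv:2305.19117.

\bibitem{EP} A.~J.~Engler, A.~Prestel. \textit{Valued Fields}. Springer, 2005.

\bibitem{Ful} W.~Fulton. \textit{Intersection Theory}. Second edition, Springer, 1998.

\bibitem{GM} P.~Gupta, S.~C.~Mishra. A ruled residue theorem for function fields of hyperelliptic curves. arXiv:2507.10365.

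\bibitem{dJ} A.~J.~de Jong. Smoothness, semi-stability and alterations. \textit{Publ. Math. IH\'ES} 83 (1996), 51--93.

\bibitem{Kuh} F.-V.~Kuhlmann. Elimination of ramification II: Henselian rationality. \textit{Israel J. Math.} 234 (2019), 927--958.

\bibitem{Nag} M.~Nagata. A theorem on valuation rings and its applications. \textit{Nagoya Math. J.} 29 (1967), 85--91.

\bibitem{Ohm} J.~Ohm. The ruled residue theorem for simple transcendental extensions of valued fields. \textit{Proc. Amer. Math. Soc.} 89 (1983), 16--18.

\bibitem{Pf} A.~Pfister. Zur Darstellung definiter Funktionen als Summe von Quadraten. \textit{Invent. Math.} 4 (1967), 229--237.

\bibitem{Sei} A.~Seidenberg. Derivations and integral closure. \textit{Pacific J. Math.} 16 (1966), 167--173.

\bibitem{Sti} H.~Stichtenoth. \textit{Algebraic Function Fields and Codes}. Second edition, Springer, 2009.

\bibitem{Tem} M.~Temkin. Stable modification of relative curves. \textit{J. Algebraic Geom.} 19 (2010), 603--677. arXiv:0707.3953.

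\bibitem{ZS} O.~Zariski, P.~Samuel. \textit{Commutative Algebra, Volume II}. Van Nostrand, 1960.

\end{thebibliography}

\end{document}
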